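\documentclass[10pt]{amsart}
\usepackage{geometry,enumitem,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Tm}{\mathcal{T}_{\min}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\cem}{\mathfrak{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title[Dual Attainment for Optimal Stopping of Stochastic Transport]{Dual Attainment for Optimal Stopping of Stochastic Transport by Strong Markov Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

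\begin{abstract}
We prove that the dual of the optimal Skorokhod embedding problem is attained for every c\`adl\`ag strong Markov process, every submartingale cost of class (D), and every pair of marginals that admits an embedding. This removes the symmetry, Poincar\'e, viscosity, bounded drift and finite energy hypotheses of a theorem of Ghoussoub, Kim and Palmer. We then drop the submartingale property. Once additive functionals are admitted as dual variables, the dual of the problem over minimal embeddings is attained, with no gap, for every optional cost of finite value whose positive part is uniformly integrable over these embeddings. The only further requirement is that some embedding has a $\sigma$-finite occupation measure. Examples show that the conditions on the cost cannot be omitted from either theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(X_t)_t$ be a Markov process in a Polish space $O$ with $X_0\sim\mu$, and let $\T(\mu,\nu)$ be the set of finite randomized stopping times $\tau$ with $X_\tau\sim\nu$. Its elements are the \emph{Skorokhod embeddings} of $\nu$. Rost \cite{Rost} determined when they exist, and \cite{Obloj} surveys the many known constructions. For a cost process $(S_t)_t$, the optimal embedding problem of \cite{BCH} is
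\begin{equation}\label{eqn:primal}
\mathcal P_S(\mu,\nu):=\inf\big\{\E[S_\tau];\ \tau\in\T(\mu,\nu)\big\}.
\end{equation}
Its dual runs over end potentials $\psi$ and martingales $M$:
\begin{equation}\label{eqn:dual}
\mathcal D_S(\mu,\nu):=\sup\Big\{\int_O\psi\,d\nu-\E[M_0];\ \psi(X_t)-M_t\le S_t\Big\}.
\end{equation}
When the two values agree, a maximizer of \eqref{eqn:dual} identifies the optimal embeddings as those that stop where the constraint is an equality. The existence of a maximizer is therefore a basic question.

For Brownian motion in $\R^d$, maximizers were found in \cite{GKP-PDE,GKP-Monge} for Lagrangian and for subharmonic costs. The most general result we know in this direction is the main theorem of Ghoussoub, Kim and Palmer \cite[Theorem 5.7]{GKP}. It treats a Feller process absorbed at an integrable time and a semicontinuous submartingale cost of class (D), under these additional hypotheses:
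\begin{itemize}
\item the process is symmetric, and its Dirichlet form satisfies a Poincar\'e inequality;
\item r\'eduites of continuous functions are continuous, and viscosity supersolutions coincide with weak supersolutions;
\item the drift of $S$ is bounded by a constant $D$;
\item $\mu$ has finite energy.
\end{itemize}
That paper also covers countable state spaces with bounded costs, and a class of symmetric ergodic processes.

For costs that are not submartingales, \eqref{eqn:dual} need not be attained \cite{BJ}. Beiglb\"ock, Nutz and Stebegg \cite{BNS} proved attainment of a relaxed dual for all Borel costs $S\le0$, when $X$ is one-dimensional Brownian motion started at a point. For the related martingale transport problem on the line see \cite{BNT,BLO}.

In \S\ref{sec:submartingale} we show that none of the listed hypotheses is needed. Theorem \ref{thm:main} gives a maximizer of \eqref{eqn:dual}, with $\psi\le0$ Borel and $M$ uniformly integrable, assuming only that
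\begin{itemize}
\item $X$ is a c\`adl\`ag strong Markov process and $\T(\mu,\nu)\neq\emptyset$;
\item $S$ is a submartingale of class (D).
\end{itemize}
The process need not be Feller, absorbed or transient, and the cost need not be semicontinuous. In the absorbing case with bounded drift we recover the estimate $\Delta\psi\le D$ of \cite{GKP} (Proposition \ref{prop:regularity}). Lower semicontinuity of $\psi$ cannot be kept in this generality (Example \ref{ex:lsc}).

In \S\ref{sec:general} we treat arbitrary costs. As usual the problem is then posed over minimal embeddings, which in the absorbing case are exactly the embeddings considered in \cite{GKP}. We assume that
\begin{itemize}
\item some embedding has a $\sigma$-finite occupation measure (for instance, it has finite mean);
\item $S$ is optional, $S^+$ is uniformly integrable over minimal embeddings, and the value is finite.
\end{itemize}
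Every additive functional of $X$ then has the same expectation at all minimal embeddings. It can thus serve as a dual variable, just like $\psi(X_t)$. Theorem \ref{thm:general} states that the dual problem with the constraint
\[
\psi(X_t)+B_t-A_t-M_t\le S_t,\qquad A,B\text{ additive functionals},
\]
is attained and has no gap. This is a counterpart of the theorem of \cite{BNS} for any dimension, any initial law, and processes with jumps. The functional $A$ takes over the role of the concave moderator of \cite{BNT}. It is allowed to explode, and for this reason no decomposition into irreducible components is required.

Both proofs avoid estimates on $\psi$ in a function space. We relax the constraint $X_\tau\sim\nu$ to an inequality. The multipliers become nonnegative, hence bounded in $L^1$, and a Koml\'os argument applies. The combination of $L^1$ compactness with Choquet's theorem comes from Kellerer \cite{Kellerer} and from \cite{BNT,BNS}. The work specific to our setting is to show that the relaxation is exact (Propositions \ref{prop:advance} and \ref{prop:minimal}), and to identify and price the limit of the multipliers (\S\ref{sec:AF}).

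The examples of \S\ref{sec:examples} show that Theorem \ref{thm:main} fails if either assumption on $S$ is omitted, and that a finite value alone is not enough for Theorem \ref{thm:general}. We do not know whether $\sigma$-finiteness can be removed from the latter.

\section{Weak Duality and Preliminaries}

\subsection{Notation and definitions}
Let $(\Omega,\F,(\F_t)_t,\PP)$ satisfy the usual conditions. Let $\mathbb D$ be the space of c\`adl\`ag paths in $O$, with shifts $\theta_t$. A cemetery $\cem$, if there is one, is regarded as an absorbing point of $O$. Throughout the paper we assume:
\begin{enumerate}[label=\textbf{(H\arabic*)}]\setcounter{enumi}{-1}
\item\label{H0} $X$ is adapted and c\`adl\`ag, and $X_0\sim\mu$. There is a Borel probability kernel $(P^x)_{x\in O}$, with $P^x$ carried by the paths in $\mathbb D$ that start at $x$, such that for every stopping time $\sigma$ the law of $\theta_\sigma X$ given $\F_\sigma$ is $P^{X_\sigma}$ on $\{\sigma<\infty\}$.
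\end{enumerate}
We write $\alpha(f)=\int f\,d\alpha$ and $P^\alpha=\int P^x\alpha(dx)$. Inequalities between processes hold up to evanescence, and $Y^\rho$ is the process $Y$ stopped at $\rho$. The set of finite nonrandomized stopping times is $\St$.

A process $Y$ is of \emph{class (D)} if $\{Y_\sigma\}_{\sigma\in\St}$ is uniformly integrable. Sub- and supermartingales are understood in the strong sense: they are optional, and the defining inequality holds at bounded stopping times. This includes all right-continuous ones. Martingales are c\`adl\`ag.

A \emph{randomized stopping time} is a jointly measurable family $\tau=(\tau(\cdot,u))_{u\in(0,1)}$ of $[0,\infty]$-valued stopping times, and expectations include the integral in $u$. We identify $\tau$ with its conditional distribution function $\xi^\tau_t=\PP(\tau\le t\,|\,\F)$. In this way the randomized stopping times form a convex set $\T(\mu)$. We write $\sigma\le\tau$ if $\xi^\sigma\ge\xi^\tau$, that is, if the quantile realizations are ordered. The \emph{stopped law} and the \emph{occupation measure} of $\tau$ are
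\[
\nu_\tau(f)=\E\big[f(X_\tau);\,\tau<\infty\big],\qquad \lambda_\tau(g)=\E\int_0^\tau g(X_t)\,dt .
\]
Thus $\T(\mu,\nu)=\{\tau;\ \nu_\tau=\nu\}$. Following Monroe \cite{Monroe}, an embedding is \emph{minimal} if no other embedding lies below it. The set of minimal embeddings is $\Tm$.

A \emph{reward} is a measurable process $H$ with values in $[0,\infty]$, extended by $H_\infty=0$. Its optional projection $G$ satisfies $\E[G_\tau]=\E[H_\tau]$ for all $\tau\in\T(\mu)$. We use the convention $(\infty-\infty)^+=0$.

\subsection{Classical tools}
We rely on the following facts.
\begin{enumerate}[label=\textbf{(T\arabic*)}]
\item\label{T:compact} \cite{BC,Meyer} $\T(\mu)$ is compact in the weakest topology that makes $\tau\mapsto\E[H_\tau]$ continuous for all bounded measurable $H$ with continuous paths on $[0,\infty]$. The sets $\{\tau;\ \tau\le\rho\}$ are closed.
\item\label{T:minimax} If $\mathcal K\subset\T(\mu)$ is compact and convex, and $\Phi$ ranges over a convex family of lower semicontinuous affine functions $\mathcal K\to(-\infty,\infty]$, then $\min_\tau\sup_\Phi\Phi(\tau)=\sup_\Phi\min_\tau\Phi(\tau)$.
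\item\label{T:komlos} \cite[Lemma A1.1]{DS} An $L^1$-bounded sequence $f_n\ge0$ has \emph{forward convex combinations} $\bar f_n\in\operatorname{conv}(f_n,f_{n+1},\dots)$ that converge a.e.\ to a finite limit. By diagonalization, the same weights can be used for countably many sequences.
\item\label{T:snell} \cite[Appendix I]{DM} An optional process $Z$ that is bounded below, with $\sup_\sigma\E[Z_\sigma]<\infty$, has a smallest supermartingale majorant $Y$, its Snell envelope, and $\E[Y_0]=\sup_\sigma\E[Z_\sigma]$. A supermartingale $Y$ that is bounded below has a unique Mertens decomposition $Y=N-C$, with $N$ a local martingale and $C$ predictable and nondecreasing, $C_0=0$. If $Y$ is of class (D), then $N$ is a uniformly integrable martingale. Every optional process of class (D) is dominated by a uniformly integrable martingale.
\end{enumerate}
Statement \ref{T:minimax} is the minimax theorem, and the value $+\infty$ does no harm. Indeed, if $\sup_\Phi\Phi>c$ on $\mathcal K$, then finitely many $\Phi_i$ suffice. By separation, some convex combination of them is at least $c$ wherever they are all finite. Since the $\Phi_i$ are bounded below, the weights can be made strictly positive at an arbitrarily small loss.

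For $k>0$ and bounded Borel $h$, let $U_kh(x)=E^x\int_0^\infty e^{-ks}h(X_s)\,ds$. By \ref{H0}, $U_kh(X_t)$ is the optional projection of the bounded, absolutely continuous process $\int_0^\infty e^{-ks}h(X_{t+s})\,ds$. It is therefore right-continuous \cite[VI.47]{DM}. Differentiating the latter process in $t$ gives, for $v=U_kh$ and bounded $\tau$,
\begin{equation}\label{eqn:dynkin}
\nu_\tau(v)=\mu(v)+\lambda_\tau(kv-h).
\end{equation}
Let $\mathcal C$ be the convex cone generated by the functions $U_kh$ with $h\ge0$. These test functions make the Feller property unnecessary.

\begin{lemma}\label{lem:lsc}
For $f\in\mathcal C$ and Borel $g\ge0$, the maps $\tau\mapsto\nu_\tau(f)$ and $\tau\mapsto\lambda_\tau(g)$ are lower semicontinuous. If finite measures satisfy $\beta(f)\le\alpha(f)$ for all $f\in\mathcal C$, then $\beta\le\alpha$.
\end{lemma}
\begin{proof}
Let $\hat f\ge0$ be a bounded continuous process with optional projection $f(X)$. Then
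\[
\nu_\tau(f)=\sup_n\E\big[\hat f_\tau\,(1-\tau/n)^+\big],\qquad \lambda_\tau(g)=\sup_n\E\int_0^{\tau\wedge n}(g\wedge n)(X_t)\,dt
\]
are suprema of continuous maps. For the last claim, note that $kU_kh\to h$ boundedly and pointwise when $h\in C_b(O)$.
\end{proof}

\subsection{Dual formulation}
The supremum in \eqref{eqn:dual} is taken over the set $\mathcal A_S$ of pairs $(\psi,M)$ with the following properties. The function $\psi:O\to[-\infty,\infty)$ is universally measurable and $\nu$-integrable, $M$ is a uniformly integrable martingale, and $\psi(X_\sigma)-M_\sigma\le S_\sigma$ a.s.\ for each $\sigma\in\St$. For such a pair and $\tau\in\T(\mu,\nu)$,
\begin{equation}\label{eqn:weak}
\E[S_\tau]-\big(\nu(\psi)-\E[M_0]\big)=\E\big[S_\tau-\psi(X_\tau)+M_\tau\big]\ge0 .
\end{equation}
In particular $\mathcal D_S(\mu,\nu)\le\mathcal P_S(\mu,\nu)$.

\section{Partial Embeddings}

We begin with the capacitability argument of \cite{Kellerer,BNT,BNS}, in a form that will be used twice. Call a reward \emph{elementary} if it equals $\sum_i\one_{B_i}h_i(t)$, where $(B_i)$ is a finite measurable partition of $\Omega$ and each $h_i$ is bounded, upper semicontinuous and compactly supported. For elementary $H$, the map $\tau\mapsto\E[H_\tau]$ is upper semicontinuous.

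\begin{lemma}\label{lem:capacity}
Let $\mathcal K\subset\T(\mu)$ be nonempty and compact, and let $V(H)=\sup_{\tau\in\mathcal K}\E[H_\tau]$. Let $V^*$ be a nondecreasing functional on rewards such that
\begin{enumerate}[label=\normalfont(\alph*)]
\item $V\le V^*$;
\item $V^*(H)\le V(H)$ for elementary $H$;
\item $H^n\uparrow H$ implies $V^*(H^n)\uparrow V^*(H)$.
\end{enumerate}
Then $V^*=V$.
\end{lemma}
\begin{proof}
For $\Gamma\subset\Omega\times\R_+^2$ put
\[
H^\Gamma_t(\omega)=\sup\{y;\ (\omega,t,y)\in\Gamma\},\qquad I(\Gamma)=\inf\{V^*(H);\ H\ge H^\Gamma\text{ a reward}\},
\]
with $\sup\emptyset=0$. The infimum is attained by the pointwise infimum of a minimizing sequence. Let $\mathcal G$ be the family of finite unions of sets $B\times K$ with $B\in\F$ and $K$ compact. It is stable under finite unions and intersections, and $H^\Gamma$ is elementary for $\Gamma\in\mathcal G$.

Suppose $\Gamma_n\uparrow\Gamma$, and let $H^n$ attain $I(\Gamma_n)$. Replacing $H^n$ by $\inf_{m\ge n}H^m$, we may assume that $H^n$ increases. Its limit dominates $H^\Gamma$, so (c) gives $I(\Gamma_n)\uparrow I(\Gamma)$.

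Suppose $\Gamma_n\downarrow\Gamma$ with $\Gamma_n\in\mathcal G$. The sections are compact, so $H^{\Gamma_n}\downarrow H^\Gamma$. For a decreasing sequence of upper semicontinuous functions on $\mathcal K$, the maxima converge to the maximum of the limit. Hence
\[
I(\Gamma)\le I(\Gamma_n)=V(H^{\Gamma_n})\downarrow V(H^\Gamma)\le I(\Gamma).
\]

Thus $I$ is a Choquet $\mathcal G$-capacity, and $I(\Gamma)=V(H^\Gamma)$ for $\Gamma\in\mathcal G_\delta$. Every $\Gamma\in\F\otimes\mathcal B(\R_+^2)$ is $\mathcal G$-analytic, so Choquet's theorem \cite[III.28]{DM} gives $I(\Gamma)=\sup\{I(\Gamma');\ \Gamma'\subset\Gamma,\ \Gamma'\in\mathcal G_\delta\}$. Taking $\Gamma=\{y\le H_t(\omega)\}$ yields $V^*(H)\le V(H)$.
\end{proof}

For an optional reward $G$ and a Borel function $f:O\to[0,\infty]$, set
\[
W(G,f)=\sup_{\sigma\in\St}\E\big[(G_\sigma-f(X_\sigma))^+\big].
\]

\begin{theorem}\label{thm:partial}
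For every finite measure $\alpha$ on $O$ and every optional reward $G$,
\[
\sup\big\{\E[G_\tau];\ \tau\in\T(\mu),\ \nu_\tau\le\alpha\big\}=\min_{f\ge0}\big\{\alpha(f)+W(G,f)\big\}.
\]
\end{theorem}
\begin{proof}
The set $\mathcal K=\{\tau;\ \nu_\tau\le\alpha\}$ contains $\tau=\infty$ and is compact by Lemma \ref{lem:lsc}. For a reward $H$ with optional projection $G$, let $V^*(H)=\inf_f\{\alpha(f)+W(G,f)\}$. We check the hypotheses of Lemma \ref{lem:capacity}.

(a) We have $G\le f(X)+(G-f(X))^+$. By Fatou's lemma along $\tau\wedge n$, we also have $\E[(G_\tau-f(X_\tau))^+;\tau<\infty]\le W(G,f)$.

(b) For elementary $H$, Lemma \ref{lem:lsc} and \ref{T:minimax} give
\[
V(H)=\inf_{f\in\mathcal C}\Big\{\alpha(f)+\max_{\tau\in\T(\mu)}\big(\E[G_\tau]-\nu_\tau(f)\big)\Big\}.
\]
Given $\sigma\in\St$, take $\tau=\sigma$ on $\{G_\sigma>f(X_\sigma)\}$ and $\tau=\infty$ elsewhere. This shows that the maximum is at least $W(G,f)$.

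(c) Let $H^n\uparrow H$, so that the projections satisfy $G^n\uparrow G$. We may assume that $d=\lim V^*(H^n)$ is finite. Choose $f_n$ with $\alpha(f_n)+W(G^n,f_n)\le d+1/n$. Since $W$ is convex in $f$ and nondecreasing in $G$, this bound is preserved by forward convex combinations. By \ref{T:komlos} we may assume that $f_n$ converges $\alpha$-a.e. Define $f=\limsup f_n$ at every point of $O$. Then
\begin{equation}\label{eqn:fatou}
\alpha(f)\le\liminf_n\alpha(f_n),\qquad (G-f(X))^+\le\liminf_n\,(G^n-f_n(X))^+ ,
\end{equation}
and Fatou's lemma gives $\alpha(f)+W(G,f)\le d$.

Hence $V^*=V$. The argument for (c), with $H^n=H$, shows that the infimum is attained.
\end{proof}

The next result says that a partial embedding can be turned into a full one by stopping earlier. Its proof uses the dual optimizer just obtained.

\begin{proposition}\label{prop:advance}
Suppose $\T(\mu,\nu)\ne\emptyset$. If $\rho\in\T(\mu)$ satisfies $\nu_\rho\le\nu$, then there is $\tau\in\Tm$ with $\tau\le\rho$.
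\end{proposition}
\begin{proof}
Let $\tau$ maximize $\E[e^{-\tau}]$ on the compact set $\{\tau\le\rho;\ \nu_\tau\le\nu\}$, and put $\alpha=\nu-\nu_\tau$. If $\alpha=0$, then $\tau$ is a minimal embedding. Suppose that $\alpha\ne0$, and let $G=1-\xi^\tau$.

Let $\sigma$ satisfy $\nu_\sigma\le\alpha$, and randomize it independently of $\tau$. Then $\nu_{\sigma\wedge\tau}\le\nu_\sigma+\nu_\tau\le\nu$, so the choice of $\tau$ forces $\E[G_\sigma]=\PP(\sigma<\tau)=0$. Theorem \ref{thm:partial} therefore provides $f$ with $\alpha(f)=0$ and $W(G,f)=0$.

Choose a compact set $K\subset\{f=0\}$ with $\alpha(K)>0$, and let $\eta=\inf\{t\ge0;\ X_t\in K\}$. On $\{\eta<\infty\}$ we have $X_\eta\in K$, so $G_\eta\le f(X_\eta)=0$. Hence $\tau\le\eta$ a.s.

Let $\Lambda\subset\mathbb D$ be the universally measurable set of paths that visit $K$, and take $\tau_0\in\T(\mu,\nu)$. By \ref{H0},
\[
P^{\nu_\tau}(\Lambda)=\PP(\tau<\infty,\ \theta_\tau X\in\Lambda)=\PP(\eta<\infty)\ge\PP(\theta_{\tau_0}X\in\Lambda)=P^\nu(\Lambda)\ge P^{\nu_\tau}(\Lambda)+\alpha(K).
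\]
This is a contradiction.
\end{proof}

\section{Dual Attainment for Submartingale Costs}\label{sec:submartingale}

If $S$ is a submartingale of class (D), then $S_n$ converges in $L^1$ to a variable $S_\infty$. We can now prove the first main result.

\begin{theorem}\label{thm:main}
Assume {\normalfont\ref{H0}} and $\T(\mu,\nu)\ne\emptyset$, and let $S$ be a submartingale of class {\normalfont(D)}. Then there is $(\psi,M)\in\mathcal A_S$, with $\psi\le0$ Borel, such that
\[
\nu(\psi)-\E[M_0]=\mathcal D_S(\mu,\nu)=\mathcal P_S(\mu,\nu).
\]
An embedding $\tau$ is optimal if and only if $S_\tau=\psi(X_\tau)-M_\tau$ a.s. Moreover, if $\E[S_\infty|\F_t]-S_t\le b(X_t)$ for a Borel function $b:O\to[0,\infty]$, then one can take $\psi\ge-b$.
\end{theorem}
\begin{proof}
Let $L_t=\E[S_\infty|\F_t]$ and $G=L-S$. Then $G$ is a nonnegative supermartingale of class (D), so $\E[G_\rho]\le\E[G_\tau]$ whenever $\tau\le\rho\le\infty$. By Proposition \ref{prop:advance},
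\[
\sup_{\nu_\rho\le\nu}\E[G_\rho]=\sup_{\tau\in\T(\mu,\nu)}\E[G_\tau]=\E[L_0]-\mathcal P_S(\mu,\nu).
\]
By Theorem \ref{thm:partial}, this finite number equals $\nu(f)+W(G,f)$ for some Borel $f\ge0$. If $G\le b(X)$, we may replace $f$ by $f\wedge b$, since this does not change $(G-f(X))^+$.

The Snell envelope of $(G-f(X))^+$ lies between $0$ and $G$, so it is of class (D). Its martingale part $N$ is uniformly integrable, dominates $(G-f(X))^+$, and satisfies $\E[N_0]=W(G,f)$. Put $\psi=-f$ and $M=N-L$. Then $\psi(X)-M\le L-G=S$, and
\[
\nu(\psi)-\E[M_0]=\E[L_0]-\nu(f)-W(G,f)=\mathcal P_S(\mu,\nu).
\]
The remaining assertions follow from \eqref{eqn:weak}.
\end{proof}

In particular $\psi$ maximizes the functional $\nu(\psi)-\sup_{\sigma}\E[\psi(X_\sigma)-S_\sigma]$ used in \cite{GKP}. If $S$ is frozen once $X$ reaches a cemetery $\cem$, we may take $b(\cem)=0$ and obtain the normalization $\psi(\cem)=0$ of that paper.

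\subsection{When the drift of the cost is bounded}
In this subsection $(P^x)$ is a Borel right process, for example a Feller process. It is absorbed in $\cem$ at a time $\zeta$ with $\E[\zeta]<\infty$, and $w(x)=E^x[\zeta]$ is finite. A function $h\ge0$ is \emph{strongly supermedian} if $E^x[h(X_\sigma)]\le h(x)$ for all $x$ and all finite stopping times $\sigma$.

We use the following facts from \cite{Mertens,ELM}. For Borel $\phi\ge0$, the r\'eduite $h(x)=\sup_\sigma E^x[\phi(X_\sigma)]$ is universally measurable and strongly supermedian. It satisfies $\alpha(h)=\sup_\sigma E^\alpha[\phi(X_\sigma)]$ for every initial law $\alpha$.

\begin{proposition}\label{prop:regularity}
In Theorem {\normalfont\ref{thm:main}}, suppose also that $S=S^\zeta$ and that $Dt-S_t$ is a submartingale for a constant $D\geq0$. Then the dual problem has a maximizer of the form $\psi=h-Dw$, where $h$ is strongly supermedian and $0\le h\le Dw$.

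Suppose further that $X$ is symmetric with respect to a finite measure $m$ on $O\setminus\{\cem\}$, and that its Dirichlet form $(\mathcal E,\mathcal H)$ satisfies $m(u^2)\le C_p\,\mathcal E(u,u)$. Then $\psi\in\mathcal H$ and $\Delta\psi\le D$ weakly, that is, $\mathcal E(\psi,u)\ge-D\,m(u)$ for $0\le u\in\mathcal H$.
\end{proposition}
\begin{proof}
Take $f,G,N,M$ from the previous proof. The process
\[
Dw(X_t)-G_t=\E[D\zeta-S_\zeta\,|\,\F_t]-\big(D(t\wedge\zeta)-S_t\big)
\]
is a nonnegative supermartingale. Hence so is $Z=Dw(X)-G+N$, and $Z\ge\phi(X)$ for $\phi=(Dw-f)^+$. Let $h$ be the r\'eduite of $\phi$. Then $\phi\le h\le Dw$.

Let $\sigma\in\St$ and $B\in\F_\sigma$, and apply the formula for $\alpha(h)$ to the law of $X_\sigma$ on $B$. It gives
\[
\E[h(X_\sigma);B]\le\sup_{\rho\ge\sigma}\E[\phi(X_\rho);B]\le\E[Z_\sigma;B].
\]
So $\psi=h-Dw$ satisfies $\psi(X_\sigma)\le N_\sigma-G_\sigma=M_\sigma+S_\sigma$. Since $-f\le\psi\le0$, the pair $(\psi,M)$ is a maximizer.

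In the symmetric case, let $P_t$ be the killed semigroup. The Poincar\'e inequality gives $w=\int_0^\infty P_t1\,dt\in\mathcal H$ and $\mathcal E(w,u)=m(u)$. The forms $\mathcal E_t(u,v)=t^{-1}m((u-P_tu)v)$ increase to $\mathcal E$ on the diagonal as $t\downarrow0$. Since $P_th\le h$, we have $\mathcal E_t(h,u)\ge0$ for $u\ge0$. Thus $\mathcal E_t(h,h)\le\mathcal E_t(h,Dw)$, and the Cauchy--Schwarz inequality yields $\mathcal E_t(h,h)\le D^2\mathcal E(w,w)$. It follows that $h\in\mathcal H$ and that $\mathcal E(h,u)\ge0$ for $u\ge0$.
\end{proof}

\section{Occupation Measures and Additive Functionals}

For a general cost, stopping earlier is no longer an advantage. A second inequality constraint is then needed, on the occupation measure. In this section and the next we assume:
\begin{enumerate}[label=\textbf{(H\arabic*)}]
\item\label{H1} Some $\tau\in\T(\mu,\nu)$ has a $\sigma$-finite occupation measure.
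\end{enumerate}
This holds if some embedding has finite mean, as in the absorbing and the ergodic settings of \cite{GKP}. It also holds for transient processes whenever $\T(\mu,\nu)\neq\emptyset$.

\subsection{Minimal embeddings}
The following lemma is a penalized version, with a running cost, of the normalization by the r\'eduite in \cite[Proposition 3.3]{GKP}. For a measure $\lambda$, let $\mathcal C_\lambda$ be the cone of bounded Borel $g\ge0$ with $\lambda(g)<\infty$.

\begin{lemma}\label{lem:normalization}
Let $\tau_0\in\T(\mu,\nu)$, $\lambda=\lambda_{\tau_0}$, $f\in\mathcal C$, $g\in\mathcal C_\lambda$ and $\eps>0$. There are bounded Borel functions $\tilde f,\tilde g\ge0$ and a constant $c\ge0$ with the following properties.
\begin{enumerate}[label=\normalfont\roman*.]
\item $c+\nu(\tilde f)+\lambda(\tilde g)\le\nu(f)+\lambda(g)+\eps$.
\item Whenever $\sigma\in\St$ and $\sigma\le\rho\in\T(\mu)$, there is $\tau$ with $\sigma\le\tau\le\rho$ and
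\[
\nu_\tau(f)+\lambda_\tau(g)\le c+\nu_\rho(\tilde f)+\lambda_\sigma(\tilde g).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $k>0$. The iterates $v_0=0$, $v_{n+1}=U_k(k(f\wedge v_n)+g)$ increase to a solution of
\[
v=U_k\big(k(f\wedge v)+g\big),\qquad 0\le v\le kU_kf+\|g\|_\infty/k .
\]
Put $\tilde f=(f-v)^+$, $\tilde g=k(v-f)^+$ and $c=\mu(v)$. Apply \eqref{eqn:dynkin} at $\tau\wedge n$ and let $n\to\infty$. For every $\tau\in\T(\mu)$ we obtain
\begin{equation}\label{eqn:v}
\nu_\tau(v)+\lambda_\tau(g)\le c+\lambda_\tau(\tilde g),\qquad\text{with equality if }\tau<\infty\text{ a.s.}
\end{equation}
Taking $\tau=\tau_0$ gives $c+\nu(\tilde f)+\lambda(\tilde g)=\nu(f\vee v)+\lambda(g)$. Since $f(X)$ is right-continuous at $\tau_0$, we have $kU_kf\to f$ in $L^1(\nu)$ as $k\to\infty$. So i.\ holds for large $k$.

For ii., let $\tau=\rho\wedge\inf\{t\ge\sigma;\ v(X_t)>f(X_t)\}$. Then $\lambda_\tau(\tilde g)=\lambda_\sigma(\tilde g)$. By right-continuity $\tilde f(X_\tau)=0$ on $\{\tau<\rho\}$, so $\nu_\tau(\tilde f)\le\nu_\rho(\tilde f)$. Now use $f\le\tilde f+v$ and \eqref{eqn:v}.
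\end{proof}

The next statement is in the spirit of Rost's filling scheme \cite{Rost}, and of the exit frequencies of Lov\'asz and Winkler \cite{LW} for finite chains.

\begin{proposition}\label{prop:minimal}
Under {\normalfont\ref{H0}} and {\normalfont\ref{H1}}, all minimal embeddings have the same $\sigma$-finite occupation measure $\lambda$, and
\[
\Tm=\{\tau\in\T(\mu);\ \nu_\tau\le\nu,\ \lambda_\tau\le\lambda\}.
\]
In particular $\Tm$ is nonempty, convex and compact.
\end{proposition}
\begin{proof}
By Proposition \ref{prop:advance}, $\Tm$ is nonempty. Let $\rho\in\Tm$, and let $\lambda'$ be the occupation measure of any embedding. Lemma \ref{lem:normalization} with $\sigma=0$ gives
\[
\min_{\tau\le\rho}\big\{\nu_\tau(f)+\lambda_\tau(g)\big\}\le\nu(f)+\lambda'(g)\qquad\text{for all }f\in\mathcal C,\ g\in\mathcal C_{\lambda'} .
\]
By \ref{T:minimax} and Lemma \ref{lem:lsc}, a single $\tau\le\rho$ satisfies $\nu_\tau\le\nu$ and $\lambda_\tau\le\lambda'$. This $\tau$ is finite, so it is an embedding, and hence $\tau=\rho$. Thus $\lambda_\rho\le\lambda'$, which proves the first claim.

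Conversely, suppose $\nu_\tau\le\nu$ and $\lambda_\tau\le\lambda$. Proposition \ref{prop:advance} gives a minimal embedding $\tau'\le\tau$. Choose $q>0$ with $\lambda(q)<\infty$. Then $\E\int_{\tau'}^\tau q(X_t)\,dt=\lambda_\tau(q)-\lambda(q)\le0$, so $\tau=\tau'$. Compactness follows from Lemma \ref{lem:lsc}.
\end{proof}

If $X$ is absorbed in $\cem$ at an integrable time $\zeta$, then all embeddings $\tau\le\zeta$ have the same mean $\E[\zeta]-E^\nu[\zeta]$. In that case $\Tm$ consists exactly of these embeddings.

\subsection{Additive functionals}\label{sec:AF}

\begin{definition}
An \emph{additive functional} is a Borel map $A:\R_+\times\mathbb D\to[0,\infty]$ such that $A_0=0$, the value $A_t(\gamma)$ depends only on $\gamma|_{[0,t)}$, and
\[
A_{s+t}(\gamma)=A_s(\gamma)+A_t(\theta_s\gamma)\qquad\text{for all }s,t\ge0,\ \gamma\in\mathbb D.
\]
We also write $A_t$ for $A_t(X)$, which is a nondecreasing predictable process.
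\end{definition}

The basic example is $\int_0^tg(X_s)\,ds$. No continuity is required on either side, and $A$ may explode. For continuous functionals the next proposition is familiar from the theory of Revuz measures \cite{Revuz}. The jumps and the explosion require an argument.

\begin{proposition}\label{prop:price}
Let $\tau,\rho\in\T(\mu,\nu)$ satisfy $\lambda_\tau=\lambda_\rho$. Then $\E[A_\tau]=\E[A_\rho]$ for every additive functional $A$.
\end{proposition}
\begin{proof}
By symmetry it is enough to assume $\E[A_\rho]<\infty$ and prove $\E[A_\tau]\le\E[A_\rho]$. Given universally measurable functions $F_\eps\ge0$ on $\mathbb D$, put $I_\eps(t)=\eps^{-1}\int_0^tF_\eps(\theta_sX)\,ds$. By the Markov property,
\begin{equation}\label{eqn:occupation}
\E[I_\eps(\tau)]=\eps^{-1}\int_O E^x[F_\eps]\,\lambda_\tau(dx)=\E[I_\eps(\rho)].
\end{equation}

\emph{Step 1: right jumps.} Let $r_t=\inf_{h>0}A_h\circ\theta_t\in[0,\infty]$ and $\Sigma_t=\sum_{s<t}r_s$, so that $\Sigma_t\le A_t$. Fix $\delta\in(0,\infty)$ and let $J=\{t\ge0;\ r_t>\delta\}$. Write $n(t)=\#(J\cap(0,t])$, and take $F_\eps=\one\{J\cap(0,\eps]\ne\emptyset\}$.

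Each $t\in J$ makes $F_\eps\circ\theta_s=1$ for $s\in[t-\eps,t)$. Therefore
\[
\liminf_{\eps\to0}I_\eps(\tau)\ge n(\tau),\qquad I_\eps(\rho)\le n(\rho)+1\le A_\rho/\delta+2 .
\]
The term $+1$ accounts for the interval $[\rho-\eps,\rho)$, and it can be dropped for small $\eps$. Indeed, if $\rho\in J$, this interval is already counted. If $\rho\notin J$, then $A_h\circ\theta_\rho<\infty$ for some $h>0$, so $J$ does not accumulate at $\rho$ from the right.

By \eqref{eqn:occupation} and Fatou's lemma in both directions, $\E[n(\tau)]\le\E[n(\rho)]$. Now
\[
\#(J\cap[0,t))=n(t)+\one_{0\in J}-\one_{t\in J},\qquad \PP(\tau\in J)=P^\nu(r_0>\delta)=\PP(\rho\in J).
\]
Hence $\E[\#(J\cap[0,\tau))]\le\E[\#(J\cap[0,\rho))]$. Integrating in $\delta$ gives
\begin{equation}\label{eqn:jumps}
\E[\Sigma_\tau]\le\E[\Sigma_\rho]<\infty .
\end{equation}

\emph{Step 2: the remainder.} Let $\kappa=\inf\{t;\ A_t=\infty\}$. Put $C_t=A_{t\wedge\kappa}-\Sigma_{t\wedge\kappa}$ if $A_{t\wedge\kappa}<\infty$, and $C_t=\infty$ otherwise. Then $C$ is nondecreasing and right-continuous, with $C_0=0$. On $\{A_s<\infty\}$ we have $C_\eps\circ\theta_s=C_{s+\eps}-C_s$.

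Fix $K>0$ and take $F_\eps=C_\eps\wedge K$. On $\{A_t<\infty\}$,
\[
I_\eps(t)=\frac1\eps\int_0^t(C_{s+\eps}-C_s)\wedge K\,ds\le\min\{C_t+K,\ C_{t+\eps}\}.
\]
If in addition $C_t<K$, the truncation is inactive for small $\eps$, and $I_\eps(t)\to C_t$.

On $\{A_\tau=\infty\}$ we have $\kappa\le\tau$, and also $A_\kappa=\infty$ a.s. Otherwise $\kappa<\tau$ and $r_\kappa=\infty$, contrary to \eqref{eqn:jumps}. So on this event $\kappa>0$ and $F_\eps\circ\theta_s=K$ for $s\in[\kappa-\eps,\kappa)$, which gives $\liminf I_\eps(\tau)\ge K$.

Using \eqref{eqn:occupation} and Fatou's lemma as before, we obtain
\[
\E[C_\tau;\,A_\tau<\infty,\,C_\tau<K]+K\,\PP(A_\tau=\infty)\le\E[C_\rho].
\]
Letting $K\to\infty$ shows that $A_\tau<\infty$ a.s.\ and $\E[C_\tau]\le\E[C_\rho]$. Adding \eqref{eqn:jumps} completes the proof.
\end{proof}

By Propositions \ref{prop:minimal} and \ref{prop:price}, the \emph{price}
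\[
\ell(A):=\E[A_\tau],\qquad\tau\in\Tm,
\]
does not depend on the choice of $\tau$. We next show that additive functionals of bounded price have a compactness property. The two-stage extraction in the proof is that of Campi and Schachermayer \cite{CS}.

\begin{lemma}\label{lem:AFcompact}
Let $A^n$ be additive functionals with $\sup_n\ell(A^n)<\infty$. After passing to forward convex combinations, there is an additive functional $A$ with $\ell(A)\le\liminf\ell(A^n)$ such that
\[
\sup_nA^n_t<\infty\quad\text{and}\quad A^n_t\to A_t\qquad\text{wherever }A_t<\infty .
\]
\end{lemma}
\begin{proof}
For rational $a$, let $T_a=\inf\{s;\ \limsup_nA^n_s>a\}$. This is a Borel function of the path. Suppose $\liminf A^n_s<a<\limsup A^n_s$. Then either $s=T_a$, or convergence also fails at every rational in $(T_a,s)$. Hence, if $\sup_nA^n_t<\infty$, the sequence converges on all of $[0,t]$ as soon as it converges at the times $q\wedge t$ and $T_a\wedge t$, with $q,a$ rational.

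Fix $\tau\in\Tm$. By \ref{T:komlos}, we first arrange a.s.\ convergence to finite limits at all times $q\wedge\tau$. We define $T_a$ from the resulting sequence and apply \ref{T:komlos} again at the times $T_a\wedge\tau$. Forward convex combinations preserve existing limits, so the final sequence a.s.\ converges on $[0,\tau]$.

For this final sequence, let $\Gamma$ be the set of $(t,\gamma)$ such that $\sup_nA^n_t(\gamma)<\infty$ and $A^n_s(\gamma)$ converges for all $s\le t$. It is Borel by the first paragraph. By additivity of the $A^n$, we have $(s+t,\gamma)\in\Gamma$ if and only if $(s,\gamma)\in\Gamma$ and $(t,\theta_s\gamma)\in\Gamma$. Therefore setting $A=\lim A^n$ on $\Gamma$ and $A=\infty$ elsewhere defines an additive functional. Since $(\tau,X)\in\Gamma$ a.s., Fatou's lemma bounds its price.
\end{proof}

We also recall a standard localization.

\begin{lemma}\label{lem:localize}
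Let $Z$ be a predictable nondecreasing process with values in $[0,\infty]$ and $Z_0=0$. There are bounded stopping times $\rho_1\le\rho_2\le\cdots$ with $Z_{\rho_k}\le k$ and $\bigcup_k[0,\rho_k]=\{Z<\infty\}$.
\end{lemma}
\begin{proof}
Let $T_m=\inf\{t;\ Z_t>m\}$. The predictable set $\{Z>m\}\cap[0,T_m]$ is the graph of a strictly positive stopping time, which is therefore announced by a sequence $(T_{m,j})_j$. Then $\{Z\le m\}=\bigcup_j[0,T_m\wedge T_{m,j}\wedge j]$. Take $\rho_k=\max_{m,j\le k}(T_m\wedge T_{m,j}\wedge j)$.
\end{proof}

A \emph{local martingale on} $\{Z<\infty\}$ is an optional process $M$ such that each $M^{\rho_k}$ is a local martingale, for some increasing sequence of bounded stopping times with $\bigcup_k[0,\rho_k]=\{Z<\infty\}$.

\section{Dual Attainment for General Costs}\label{sec:general}

For an optional reward $G$, a Borel function $f:O\to[0,\infty]$ and an additive functional $A$, set
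\[
W(G,f,A)=\sup\Big\{\E\big[(G_\sigma-f(X_\sigma))^+-A_\sigma\big];\ \sigma\in\St,\ \E[A_\sigma]<\infty\Big\}.
\]
This quantity is nonnegative, convex in $(f,A)$ and nondecreasing in $G$.

\begin{proposition}\label{prop:reward}
Under {\normalfont\ref{H0}} and {\normalfont\ref{H1}}, every optional reward $G$ satisfies
\[
V(G):=\sup_{\tau\in\Tm}\E[G_\tau]=\min_{f,A}\big\{\nu(f)+\ell(A)+W(G,f,A)\big\}.
\]
\end{proposition}
\begin{proof}
We apply Lemma \ref{lem:capacity} with $\mathcal K=\Tm$. For a reward $H$ with optional projection $G$, let $V^*(H)$ be the infimum of the expression on the right.

(a) Suppose $\ell(A)<\infty$ and $\tau\in\Tm$. For a.e.\ $u$, the time $\tau(\cdot,u)$ is admissible in the definition of $W$. Hence $\E[(G_\tau-f(X_\tau))^+]\le\ell(A)+W(G,f,A)$, and (a) follows.

(b) Let $H$ be elementary. By Proposition \ref{prop:minimal} and \ref{T:minimax},
\[
V(H)=\inf_{f\in\mathcal C,\,g\in\mathcal C_\lambda}\big\{\nu(f)+\lambda(g)+Q(f,g)\big\},\qquad
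Q(f,g)=\max_{\tau\in\T(\mu)}\big(\E[G_\tau]-\nu_\tau(f)-\lambda_\tau(g)\big).
\]
Given $f$, $g$ and $\eps$, take $\tilde f,\tilde g,c$ from Lemma \ref{lem:normalization}, and let $A_t=\int_0^t\tilde g(X_s)\,ds$. For $\sigma\in\St$ with $\E[A_\sigma]<\infty$, let $\rho=\sigma$ on $\{G_\sigma>\tilde f(X_\sigma)\}$ and $\rho=\infty$ elsewhere. The time $\tau$ provided by the lemma equals $\rho$ on $\{\rho<\infty\}$, so $G_\tau\ge G_\rho$. Thus
\[
Q(f,g)+c\ge\E[G_\rho]-\nu_\rho(\tilde f)-\lambda_\sigma(\tilde g)=\E\big[(G_\sigma-\tilde f(X_\sigma))^+-A_\sigma\big].
\]
It follows that
\[
V^*(H)\le\nu(\tilde f)+\lambda(\tilde g)+c+Q(f,g)\le\nu(f)+\lambda(g)+Q(f,g)+\eps .
\]

(c) Let $G^n\uparrow G$ with $d=\lim V^*(G^n)<\infty$. Choose $(f_n,A^n)$ with
\[
\nu(f_n)+\ell(A^n)+W(G^n,f_n,A^n)\le d+1/n .
\]
This bound is preserved by forward convex combinations. We may therefore assume that $f=\limsup f_n$ satisfies \eqref{eqn:fatou} with $\alpha=\nu$, and that $A$ is as in Lemma \ref{lem:AFcompact}. Apply Lemma \ref{lem:localize} to $Z=\sup_nA^n$.

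Let $\sigma\in\St$ satisfy $\E[A_\sigma]<\infty$. Then $Z_\sigma<\infty$ a.s., so a.s.\ $\sigma\le\rho_k$ for large $k$. For fixed $k$, the variables $A^n_{\sigma\wedge\rho_k}$ are bounded by $k$ and converge to $A_{\sigma\wedge\rho_k}\le A_\sigma$. Testing with $\sigma\wedge\rho_k$ gives
\[
\liminf_nW(G^n,f_n,A^n)\ge\E\big[(G_\sigma-f(X_\sigma))^+;\,\sigma\le\rho_k\big]-\E[A_\sigma].
\]
Let $k\to\infty$ and take the supremum over $\sigma$. We obtain $\nu(f)+\ell(A)+W(G,f,A)\le d$.

As before, the case $G^n=G$ shows that the infimum is attained.
\end{proof}

The next lemma converts the optimal stopping value into a pathwise inequality.

\begin{lemma}\label{lem:martingale}
Suppose $W(G,f,A)<\infty$. There is a local martingale $N$ on $\{A<\infty\}$ such that $\E[N_0]\le W(G,f,A)$ and
\[
N+A\ge(G-f(X))^+\qquad\text{on }\{A<\infty\}.
\]
For every finite $\tau\in\T(\mu)$ with $\E[A_\tau]<\infty$, the variable $N_\tau$ is integrable and $\E[N_\tau]\le\E[N_0]$. Equality holds if $G$ is of class {\normalfont(D)}.
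\end{lemma}
\begin{proof}
Take $\rho_k$ from Lemma \ref{lem:localize} applied to $A$. Let $Y^{(k)}$ be the Snell envelope of the process $(G-f(X))^+-A$ stopped at $\rho_k$. Then $Y^{(k)}\ge-k$ and $\E[Y^{(k)}_0]\le W(G,f,A)$. By minimality of the envelope, $Y^{(k)}\le Y^{(k+1)}$ on $[0,\rho_k]$.

Define $Y=\lim_kY^{(k)}$ on $\{A<\infty\}$. Then $Y\ge(G-f(X))^+-A$, and each $Y^{\rho_k}$ is a supermartingale by monotone convergence. By uniqueness, the Mertens decompositions of these processes combine into a single one, $Y=N-C$.

Each $N^{\rho_k}$ is bounded below, so it is a supermartingale. Hence
\begin{equation}\label{eqn:local}
\E\big[(N+A)_{\tau\wedge\rho_k}\big]\le\E[N_0]+\E[A_{\tau\wedge\rho_k}].
\end{equation}
Since $N+A\ge0$ and a.s.\ $\tau\le\rho_k$ for large $k$, Fatou's lemma shows that $N_\tau$ is integrable and $\E[N_\tau]\le\E[N_0]$.

If $G$ is of class (D), it is dominated by a uniformly integrable martingale $L$. Each $(L-A)^{\rho_k}$ is a supermartingale, so $0\le Y+A\le L$. Then $N^{\rho_k}$ is a uniformly integrable martingale, and \eqref{eqn:local} is an equality. As $C\le N+A$, it also gives $\E[C_\tau]<\infty$. Finally, the bound $0\le(N+A)_{\tau\wedge\rho_k}\le L_{\tau\wedge\rho_k}+C_\tau$ provides the uniform integrability needed to pass to the limit.
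\end{proof}

Let $\widetilde{\mathcal A}_S$ be the set of quadruples $(\psi,A,B,M)$ such that:
\begin{itemize}
\item $\psi:O\to[-\infty,\infty)$ is Borel and $\nu$-integrable;
\item $A$ and $B$ are additive functionals of finite price;
\item $M$ is a local martingale on $\{A+B<\infty\}$, and for each $\tau\in\Tm$ the variables $M_0$ and $M_\tau$ are integrable with $\E[M_\tau]\le\E[M_0]$;
\item $\psi(X)+B-A-M\le S$ on $\{A+B<\infty\}$.
\end{itemize}
Because the prices are finite, no minimal embedding leaves the set $\{A+B<\infty\}$. Here is the second main result.

\begin{theorem}\label{thm:general}
Assume {\normalfont\ref{H0}} and {\normalfont\ref{H1}}. Let $S$ be a real-valued optional process such that $\{S_\tau^+\}_{\tau\in\Tm}$ is uniformly integrable and $p:=\inf_{\tau\in\Tm}\E[S_\tau]>-\infty$. Then
\[
p=\max_{(\psi,A,B,M)\in\widetilde{\mathcal A}_S}\big\{\nu(\psi)+\ell(B)-\ell(A)-\E[M_0]\big\}.
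\]
If $S^+$ is of class {\normalfont(D)}, there is a maximizer with $B=0$ and $\psi\le0$. If $S$ is of class {\normalfont(D)}, this maximizer can be chosen so that $\tau\in\Tm$ is optimal if and only if $S_\tau=\psi(X_\tau)-A_\tau-M_\tau$ a.s.
\end{theorem}
\begin{proof}
Taking expectations at $\tau\in\Tm$ shows that no element of $\widetilde{\mathcal A}_S$ has value greater than $p$. We construct one with value at least $p$.

\emph{Step 1: a majorant with constant expectation.} By uniform integrability, choose $0=K_0<K_1<\cdots\to\infty$ with $V((S-K_j)^+)\le2^{-j}$ for $j\ge1$. The bounded rewards
\[
G^j=(S-K_j)^+\wedge(K_{j+1}-K_j)
\]
satisfy $\sum_jG^j=S^+$ and $\sum_jV(G^j)<\infty$. Apply Proposition \ref{prop:reward} and Lemma \ref{lem:martingale} to each of them. We obtain triples $(f_j,A^j,N^j)$ with $\nu(f_j)+\ell(A^j)+\E[N_0^j]\le V(G^j)$, all three terms being nonnegative. Put
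\[
\phi=\sum_jf_j,\qquad B=\sum_jA^j,\qquad L=\sum_j(N^j+A^j)-B\quad\text{on }\{B<\infty\}.
\]
Then $\phi\in L^1(\nu)$, $B$ is an additive functional of finite price, and $S^+\le\phi(X)+B+L$ on $\{B<\infty\}$.

By the equality case of Lemma \ref{lem:martingale} and monotone convergence, $L_\tau$ is integrable and $\E[L_\tau]=\E[L_0]$ for every finite $\tau$ with $\E[B_\tau]<\infty$. This covers all $\tau\in\Tm$. It also covers all stopping times $\tau\le\rho_k$, where $\rho_k$ is given by Lemma \ref{lem:localize} for $B$. So each optional process $L^{\rho_k}$ is indistinguishable from a martingale.

If $S^+$ is of class (D), we take instead $\phi=0$, $B=0$, and a uniformly integrable martingale $L\ge S^+$.

\emph{Step 2: the maximizer.} Let $G=\phi(X)+B+L-S$ where $\phi(X)+B<\infty$, and $G=0$ elsewhere. This is an optional reward, and
\[
V(G)=\nu(\phi)+\ell(B)+\E[L_0]-p<\infty .
\]
Let $(f,A,N)$ be given by Proposition \ref{prop:reward} and Lemma \ref{lem:martingale} for $G$. Put $M=N-L$. Put $\psi=\phi-f$ on $\{\phi<\infty\}$ and $\psi=-\infty$ elsewhere. The inequality $G\le f(X)+A+N$ shows that $(\psi,A,B,M)\in\widetilde{\mathcal A}_S$. Its value is at least $\nu(\phi)+\ell(B)+\E[L_0]-V(G)=p$.

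If $S$ is of class (D), then so is $G=L-S$, and $\E[M_\tau]=\E[M_0]$ for all $\tau\in\Tm$. The nonnegative variable $S_\tau-\psi(X_\tau)+A_\tau+M_\tau$ then has expectation $\E[S_\tau]-p$. This proves the last claim.
\end{proof}

\begin{remark}
Suppose some embedding has finite mean. On the compact set $\Tm$, the continuous functions $\E[\tau\wedge n]$ increase to the finite constant $\lambda(O)$. By Dini's theorem, the family $\{\tau\}_{\tau\in\Tm}$ is uniformly integrable. So Theorem \ref{thm:general} applies to every optional cost with $|S_t|\le D(1+t)$. If $S$ is nondecreasing, then $p=\mathcal P_S(\mu,\nu)$ by Proposition \ref{prop:advance}.

For ergodic processes this requires neither symmetry, nor a Poincar\'e inequality, nor a density for $\nu$. The maximizer lies in $\widetilde{\mathcal A}_S$, however, while \cite[Appendix A]{GKP} produces a single potential under stronger assumptions.
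\end{remark}

\section{Sharpness of the Assumptions}\label{sec:examples}

In the first two examples, $X$ is Brownian motion in the unit disc, sent to $\cem$ at its exit time $\zeta$, and $w(x)=E^x[\zeta]$. All filtrations are the augmented natural ones.

\begin{example}[No lower semicontinuous maximizer]\label{ex:lsc}
Let $\mu=\delta_0$, $\nu=\frac12(\delta_0+\delta_\cem)$ and $S_t=(t\wedge\zeta-1)^+$. The drift of $S$ is bounded, but $\mu$ has infinite energy. Since points are polar, the only minimal embedding stops at time $0$ or at time $\zeta$ according to a fair coin, and it is optimal.

Let $(\psi,M)$ be a maximizer, normalized by $\psi(\cem)=0$. By \eqref{eqn:weak}, $M_0=\psi(0)$ and $M_\zeta=-S_\zeta$. Hence
\[
\psi(0)=-\E[(\zeta-1)^+]>-w(0).
\]
On $\{\zeta>1\}$ we have $\psi(X_1)\le M_1=-w(X_1)$, so $\psi\le-w$ Lebesgue-a.e. As $w$ is continuous, $\psi$ is not lower semicontinuous at $0$.
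\end{example}

\begin{example}[The submartingale property is needed in Theorem \ref{thm:main}]
This example follows the idea of \cite{BJ}. Let $\mu=\nu$ be uniform on the disc, and let $S_t=-|X_t-X_0|\one_{t<\zeta}$. The only embedding is $\tau=0$, so a maximizer in $\mathcal A_S$ with value $\mathcal P_S(\mu,\nu)$ must have $M_0=\psi(X_0)$.

Let $\chi\ge0$ be smooth, nonzero and compactly supported in the disc. Let $\sigma_r=\zeta\wedge\inf\{t;\ |X_t-X_0|=r\}$. For small $r$, the dual constraint gives
\[
\E\big[\chi(X_0)\big(\psi(X_{\sigma_r})-\psi(X_0)\big)\big]\le-r\,\mu(\chi).
\]
Moving the spherical mean from $\psi\in L^1(\mu)$ onto $\chi$ shows that the left side is $O(r^2)$, a contradiction. In Theorem \ref{thm:general} a maximizer is given by $\psi=0$, $B=M=0$ and $A_t=\infty\cdot\one_{t>0}$.
\end{example}

\begin{example}[Class (D) is needed in Theorem \ref{thm:main}]
Consider a chain with unit jump rates that starts at $0$, jumps to $n\ge1$ with probability $2^{-n}$, and then jumps to $\cem$. Let $S_t=\int_0^t\sum_{n\ge1}2^n\one_{X_s=n}\,ds$.

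Let $\tau$ stop at time $0$ with probability $\frac12$. Otherwise, on arrival at $n$, let it continue to $\cem$ with probability $2^{-n}$ and stop at once with the remaining probability. Put $\nu=\nu_\tau$. Then $\tau$ is minimal and $\E[S_\tau]=\frac12$. Since $S$ is an additive functional, $\tau$ is optimal by Propositions \ref{prop:advance}, \ref{prop:minimal} and \ref{prop:price}.

If $(\psi,M)\in\mathcal A_S$ had value $\frac12$, then $\tau$ would maximize $\E[\psi(X_\sigma)-S_\sigma]$ over finite $\sigma$. Varying the continuation probability at $n$ forces $\psi(n)=\psi(\cem)-2^n$. Since $\nu(\{n\})\ge2^{-n-2}$, this contradicts $\psi\in L^1(\nu)$. In $\widetilde{\mathcal A}_S$, the value is attained by $B=S$ with the other entries zero.
\end{example}

\begin{example}[A finite value is not enough in Theorem \ref{thm:general}]
Let $X_t=X_0+t$ on $\R$, with $\mu$ uniform on $(-1,0)$ and $\nu$ uniform on $(0,1)$. The embeddings are the couplings of $\mu$ and $\nu$, and all are minimal. This lets us import a classical example from optimal transport (cf.\ \cite{BS}).

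Let $q$ be the Cauchy quantile function, and let $c(x,y)=(q(x+1)+1-q(y))^2$. Put $S_t=c(X_0,X_t)$ when $X_t\in(0,1)$, and $S_t=0$ otherwise. The monotone coupling $y=x+1$ is optimal, so $p=1$.

Local martingales are constant in time here. An additive functional splits, at the passage through $0$, into a function of $X_0$ plus a function of $X_t$. So an element of $\widetilde{\mathcal A}_S$ with value $1$ would yield $a\in L^1(\mu)$ and $b\in L^1(\nu)$ with $a(x)+b(y)\le c(x,y)$ and $a(y-1)+b(y)=1$, for $x$ and $y$ outside null sets. These relations give
\[
\big|(b+2q)(y)-(b+2q)(y')\big|\le\big(q(y)-q(y')\big)^2 .
\]
Thus $b+2q$ is a.e.\ constant. This is impossible, because $q$ is not integrable.
\end{example}

\end{document}
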